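# A short proof of the Hopf-like bifurcations induced by hysteresis and delay at a monodromic tangency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novaes, Santana and Simpson showed that small hysteresis or delay turns a stable monodromic tangential singularity of any order into an attracting limit cycle, and they found the asymptotics of its amplitude and period. We give one short, self-contained proof of both of their theorems. Rescaling each orbit by its own amplitude makes the problem a regular perturbation of $u'=av^{2k-1}$, $v'=b$, and the constants can be read off the first integral of that system.

## 1. Statement and background

Let $X^J=(f^J,g^J)$, $J\in\{L,R\}$, be analytic vector fields near the origin of $\mathbb R^2$. Suppose that, for integers $k_J\ge1$,

$$f^J(0,y)=a_Jy^{2k_J-1}+O(y^{2k_J}),\qquad g^J(0,0)=b_J, \tag{1}$$

where $a_Rb_R<0<a_Lb_L$ and $b_Lb_R<0$. These conditions say that the origin is a *$(2k_L,2k_R)$-monodromic tangential singularity* of the system that follows $X^L$ in $x<0$ and $X^R$ in $x>0$.

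The half-return map $P^J$ is the involution that exchanges the two points where an orbit of $X^J$ meets the $y$-axis near the origin. It is analytic, as we reprove below. With $\delta=\operatorname{sgn}b_R$, the *Lyapunov coefficients* are defined by

$$\delta\big(P^R(y)-P^L(y)\big)=\sum_{i\ge2}V_iy^i .$$

We assume that some $V_{2n}$ is nonzero, take the least such $n$, and write $V=V_{2n}$.

For $\mu>0$ we consider two switching rules.

* **(H) Hysteresis.** Follow $X^L$ until $x=\mu$, then $X^R$ until $x=-\mu$, and so on.
* **(D) Delay.** Follow $X^L$ while $x(t-\mu)<0$, and $X^R$ while $x(t-\mu)>0$.

Put $\lambda_J=|b_J/a_J|$, and define $h$, $m$ and $K>0$ by the following table.

| | (H) | (D) |
|---|---|---|
| $h$ | $\mu$ | $0$ |
| $m$ | $2\max(k_L,k_R)$ | $1+2\lvert k_R-k_L\rvert$ |
| $K$ if $k_R>k_L$ | $2\lambda_R$ | $\lambda_R\lvert a_L\rvert$ |
| $K$ if $k_R<k_L$ | $2\lambda_L$ | $\lambda_L\lvert a_R\rvert$ |
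| $K$ if $k_R=k_L$ | $2\lambda_R+2\lambda_L$ | $\lambda_R\lvert a_L\rvert+\lambda_L\lvert a_R\rvert+\lvert b_L\rvert+\lvert b_R\rvert$ |

Finally, let

$$N=m+2n-1,\qquad S=\{(h,y):\ \delta y<0,\ |y|<\varepsilon,\ |y|^{m+1/2}>\mu\}.$$

**Theorem.** *For either rule there are $\varepsilon,\bar\mu>0$ such that the following holds for $0<\mu<\bar\mu$. If $V>0$, no periodic orbit meets $S$. If $V<0$, exactly one periodic orbit meets $S$, and it is a hyperbolic attracting limit cycle. Its intersection $(h,-\delta\mathcal P)$ with $S$, its period $\mathcal T$, and the multiplier $\Lambda$ of its return map satisfy*

$$\mathcal P=\Big|\frac{K}{V}\Big|^{1/N}\mu^{1/N}+O(\mu^{2/N}),$$

$$\mathcal T=\Big|\frac2{b_L}-\frac2{b_R}\Big|\,\Big|\frac{K}{V}\Big|^{1/N}\mu^{1/N}+O(\mu^{2/N}),$$

$$\Lambda=1+NV\mathcal P^{2n-1}+O(\mathcal P^{2n}).$$

### Previous work

Apart from the formula for $\Lambda$, this is Theorems 1 and 2 of Novaes, Santana and Simpson [4]. Our $K$ is their $|\kappa_h|$ or $|\kappa_{td}|$, our $N$ is their $N$ or $M$, and $S$ is their section. The case $k_L=k_R=n=1$ is due to Makarenkov [2] for hysteresis and to Simpson [5] for delay. Special delayed systems had been treated by Li, Yu and Han and by Kowalczyk; see the references in [4].

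The proof in [4] is the only one I know for general orders. It constructs perturbed half-return maps in three lemmas, by expanding the flows in multivariate series and tracking the remainders through blow-ups. Each of the two theorems then needs a further blow-up of a displacement function.

### What is new

The contribution is the proof. It rescales the vector fields instead of expanding their flows, so there are no series remainders to track. It treats the two rules together and gets one half-turn from the other by symmetry. The only results it quotes are analytic dependence of solutions on data and parameters, and the implicit function theorem. It also gives $\Lambda$, and it explicitly rules out periodic orbits that make several turns or leave the neighbourhood of the origin.

Several ingredients have precedents. Weighted blow-ups, in the form of generalized polar coordinates, were used for the unperturbed singularity by Coll, Gasull and Prohens [1] and by Novaes and Silva [3]. The latter also deduced from the involution property that the first nonzero $V_i$ has even index. Ratios like our $\nu=\mu/r^m$ occur in the appendix of [4]. Solving for the parameter as a function of the amplitude is the classical device for the Hopf bifurcation, and is used in [2].

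## 2. The return map

The reflection $y\mapsto-y$ changes the signs of $\delta$, $a_J$ and $b_J$, and multiplies $V_i$ by $(-1)^i$. So we may assume

$$\delta=-1,\qquad a_L,\ a_R,\ b_L>0>b_R .$$

The rotation $(x,y)\mapsto(-x,-y)$ exchanges the roles of $L$ and $R$. It preserves these sign conditions and both switching rules.

Let $\Sigma^\pm=\{x=\pm h,\ \pm y>0\}$. The *solution starting at height $r>0$* is the one through $(h,r)\in\Sigma^+$. In case (D) we take it to have $x<0$ during the preceding $\mu$ units of time. Section 4 shows that this is automatic for periodic solutions meeting $S$.

**Proposition.** *There are functions $F$ and $T$, analytic near $(0,0)$, with the following property. If $r>0$ and $\nu=\mu/r^m>0$ are small, the solution starting at height $r$ first returns to $\Sigma^+$ at height $rF(r,\nu)$, after time $rT(r,\nu)$. Moreover,*

$$F(r,0)=1+Vr^{2n-1}+O(r^{2n}),\qquad F_\nu(0,0)=K,\qquad T(0,0)=\frac2{|b_L|}+\frac2{|b_R|}. \tag{2}$$

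**Proof.** *Step 1: rescaling.* Define the *$J$-chart* by

$$x=r^{2k_J}u,\qquad y=rv,\qquad t=rs .$$

By (1), $f^J(r^{2k_J}u,rv)-a_J(rv)^{2k_J-1}$ is divisible by $r^{2k_J}$. So in this chart $X^J$ becomes

$$u'=a_Jv^{2k_J-1}+O(r),\qquad v'=b_J+O(r).$$

The right-hand side is analytic in $(r,u,v)$ for bounded $(u,v)$ and small $|r|$, including $r=0$.

Take $J=R$ and write $k=k_R$. At $r=0$ the function $v^{2k}+2k\lambda_Ru$ is a first integral. The orbit from $(0,1)$ runs through $u>0$ and crosses $u=0$ transversally at $(0,-1)$, at time $2/|b_R|$.

Now let $(r,u_0,v_0,u_1)$ be near $(0,0,1,0)$. By the implicit function theorem, the orbit from $(u_0,v_0)$ reaches the line $u=u_1$ at a point $(u_1,-Y)$, at a time near $2/|b_R|$. This time and $Y$ are analytic functions of $(r,u_0,v_0,u_1)$. The first integral gives

$$Y(0,u_0,v_0,u_1)=\big(v_0^{2k}+2k\lambda_R(u_0-u_1)\big)^{1/(2k)}. \tag{3}$$

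The arc is $C^1$-close to the unperturbed one, so it has the following shape.

> (∗) Along the arc $v$ decreases. The coordinate $u$ increases while $v\ge\frac12$, exceeds a fixed positive constant while $|v|\le\frac12$, and decreases while $v\le-\frac12$.

In particular, $P^R(r)=-rY(r,0,1,0)$ for both signs of $r$. So $P^R$ is analytic, with derivative $-1$ at $0$. By symmetry the same holds for $P^L$.

*Step 2: a half-turn.* Consider the solution starting at height $r$, with $\mu=\nu r^m$.

In case (H) it follows $X^R$ from $(\mu,r)$ to the line $x=-\mu$. This is the arc of Step 1 with

$$u_0=\nu r^{m-2k_R},\qquad v_0=1,\qquad u_1=-u_0 . \tag{4H}$$

In case (D) it first follows $X^L$ for the rescaled time $\sigma=\mu/r=\nu r^{m-1}$. In the $L$-chart this takes $(0,1)$ to $(\sigma\alpha,1+\sigma\beta)$, where $\alpha$ and $\beta$ are analytic in $(r,\sigma)$ and equal $a_L$ and $b_L$ at $(0,0)$. Changing to the $R$-chart multiplies $u$ by $r^{2k_L-2k_R}$. The solution then follows the arc of Step 1 with

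$$u_0=\nu r^{m-1+2k_L-2k_R}\alpha,\qquad v_0=1+\nu r^{m-1}\beta,\qquad u_1=0 . \tag{4D}$$

By (∗) and $\alpha>0$, in both cases the end of the arc is the solution's next point on $\Sigma^+\cup\Sigma^-$, and no other switch intervenes. In case (D) the solution arrives there with $x>0$ during the preceding $\mu$ units of time.

The integer $m$ is the least one for which all powers of $r$ in (4H), respectively (4D), are nonnegative, and remain so when $L$ and $R$ are exchanged. Thus $u_0,v_0,u_1$ are analytic in $(r,\nu)$, and equal $0,1,0$ at $\nu=0$. Substituting them into Step 1, we find that the solution reaches $\Sigma^-$ at $y=-rG_R(r,\nu)$ after time $rT_R(r,\nu)$. Here $G_R$ and $T_R$ are analytic, with $G_R(0,0)=1$ and $T_R(0,0)=2/|b_R|$. Setting $r=0$ and differentiating (3) gives

$$\partial_\nu G_R(0,0)=\begin{cases}2\lambda_R\,\mathbf 1_{k_R\ge k_L}&\text{in case (H)},\\[2pt] \lambda_R|a_L|\,\mathbf 1_{k_R\ge k_L}+|b_L|\,\mathbf 1_{k_R=k_L}&\text{in case (D)}.\end{cases}$$

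*Step 3: a full turn.* By symmetry, the half-turn from $\Sigma^-$ to $\Sigma^+$ is described by functions $G_L$ and $T_L$, with $L$ and $R$ exchanged in the formulas above. Hence the return is given by the analytic functions

$$F=G_R\cdot G_L(rG_R,\nu G_R^{-m}),\qquad T=T_R+G_R\cdot T_L(rG_R,\nu G_R^{-m}).$$

This gives the value of $T(0,0)$, and $F_\nu(0,0)=\partial_\nu G_R(0,0)+\partial_\nu G_L(0,0)=K$.

Finally, $rF(r,0)=P^L(P^R(r))$. Let $V_j$ be the first nonzero Lyapunov coefficient, so that $(P^L-P^R)(r)=V_jr^j+O(r^{j+1})$. Both maps are involutions with derivative $-1$ at $0$, so we can compute in two ways:

$$\begin{aligned}
rF(r,0)-r&=P^L(P^R(r))-P^L(P^L(r))=V_jr^j+O(r^{j+1}),\\
rF(r,0)-r&=(P^L-P^R)(P^R(r))=V_j(-r)^j+O(r^{j+1}).
\end{aligned}$$

Thus $j$ is even, so $j=2n$, and (2) follows. ∎

## 3. The limit cycle

Fix a sufficiently small $\rho>0$, independent of $\mu$, and let $I=(\mu^{1/(m+1/2)},\rho)$. For $r\in I$ we have $\nu<\sqrt r<\sqrt\rho$. So the Proposition applies on all of $I$, and the return map satisfies

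$$\Pi(r)=rF(r,\mu r^{-m}),\qquad \Pi'(r)=F+rF_r-m\nu F_\nu . \tag{5}$$

In particular $\Pi'$ is close to $1$, so $\Pi$ is increasing.

By (2) and the implicit function theorem, the equation $F(r,\nu)=1$ has a unique solution near $(0,0)$. It is analytic, and

$$\nu_*(r)=-\frac VK\,r^{2n-1}+O(r^{2n}).$$

Since $F_\nu>0$, for all $r\in I$ we have

$$\operatorname{sgn}\big(\Pi(r)-r\big)=\operatorname{sgn}\big(\mu-\mu_*(r)\big),\qquad \mu_*(r):=r^m\nu_*(r)=-\frac VK\,r^N\big(1+O(r)\big). \tag{6}$$

**Suppose $V>0$.** Then $\mu_*<0$ on $I$, so $\Pi(r)>r$ throughout $I$.

**Suppose $V<0$**, and take $\varepsilon=\rho$. The function $\mu_*(r)^{1/N}=|V/K|^{1/N}r\,(1+O(r))$ extends analytically to $r=0$, and has positive derivative on $[0,\rho]$. So for small $\mu$ the equation $\mu_*(r)=\mu$ has exactly one root in $(0,\rho)$, namely

$$\mathcal P=|K/V|^{1/N}\mu^{1/N}+O(\mu^{2/N}).$$

This root lies in $I$ for small $\mu$, because $N>m+\frac12$. It is a fixed point of $\Pi$, so it gives a periodic orbit through $S$.

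By (6) and the monotonicity of $\Pi$, for every other $r\in I$ the point $\Pi(r)$ lies strictly between $r$ and $\mathcal P$. Its iterates therefore stay in $I$ and converge strictly monotonically to $\mathcal P$. So no other solution starting at a height in $I$ is periodic.

At $r=\mathcal P$ we have $\nu=\nu_*(r)=O(r^{2n-1})$. The period is therefore

$$\mathcal T=\mathcal P\,T(\mathcal P,\nu)=T(0,0)\,\mathcal P+O(\mathcal P^2),$$

which is the stated formula because $b_Lb_R<0$. At the same point,

$$F=1,\qquad rF_r=(2n-1)Vr^{2n-1}+O(r^{2n}),\qquad \nu F_\nu=-Vr^{2n-1}+O(r^{2n}).$$

Then (5) gives $\Lambda=1+NV\mathcal P^{2n-1}+O(\mathcal P^{2n})$. This lies in $(0,1)$, so the cycle is hyperbolic and attracting.

## 4. There are no other periodic orbits through $S$

The theorem is now proved for the orbits described by the local return map. Since it speaks of all periodic orbits meeting $S$, two possibilities remain to be excluded. A delayed solution might reach $S$ with a different history. And when $V>0$, a solution might leave the neighbourhood and come back. Below, $C\ge1$ bounds $|X^L|$ and $|X^R|$ near the origin.

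**The history in case (D).** Let a periodic solution pass through $(0,r)$ at time $0$, with $r\in I$. Put $l=\min(k_L,k_R)$ and $k=\max(k_L,k_R)$, so that $m=1+2k-2l$.

On $[-\mu,0]$ we have $|y-r|\le C\mu\le r/2$. Whichever field is active, (1) gives $\dot x=O(|x|+r^{2l-1})$. Integrating over this interval gives $\max|x|=O(\mu\max|x|+\mu r^{2l-1})$, and hence

$$x=O(\mu r^{2l-1})=O(\nu r^{2k}).$$

By (1) again, $f^J(x,y)=y^{2k_J-1}(a_J+O(r))>0$ along this piece of the solution, for both $J$. So $x<0$ on $[-\mu,0)$, as required.

Thus under either rule, a periodic solution meeting $S$ is a solution starting at a height in $I$. This completes the proof for $V<0$.

**No return when $V>0$.** Let $B$ be the closed disc of radius $\rho/2$ about the origin. By (1) and the sign conditions, the backward $X^R$-orbit of the origin immediately enters $x<0$, and the backward $X^L$-orbit immediately enters $x>0$. By continuity we can fix $\varepsilon<\rho/8$ so that no $X^R$-arc in $x\ge0$, and no $X^L$-arc in $x\le0$, runs from $\partial B$ to within distance $4\varepsilon$ of the origin. Then take $\mu$ sufficiently small.

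Suppose a periodic solution meets $S$. Its successive heights on $\Sigma^+$ increase strictly as long as they lie in $I$, so by periodicity it must leave $B$. It therefore contains an arc in $B$ running from $\partial B$ to $S$.

Let $p$ be the first point of this arc in the strip $|x|\le C\mu$. Outside the strip, both rules select $X^R$ for $x>0$ and $X^L$ for $x<0$. Hence $|p|>4\varepsilon$, by the choice of $\varepsilon$.

Near $p$, both $f^J$ have the sign of $y$ and are bounded away from zero, uniformly in $\mu$. So within time $O(\mu)$ before or after $p$, the solution crosses $\Sigma^+$ or $\Sigma^-$ with $3\varepsilon<|y|<\rho$, and $x$ is strictly monotone during the $\mu$ units of time before this crossing.

From then on the solution performs the half-turns of Section 2. Its first height on $\Sigma^+$ exceeds $\varepsilon$, because $G_L>\frac12$. The later heights increase for as long as it stays in $B$. So the arc cannot reach $S$, whose heights are less than $\varepsilon$. This contradiction completes the proof of the theorem. ∎

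**Remark.** The same proof works for $C^\infty$ vector fields, with the $V_i$ read as Taylor coefficients. By Taylor's formula, the divisions by powers of $r$ and by $\sigma$ preserve smoothness.
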